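\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, url}

\newcommand{\la}{\lambda}
\newcommand{\er}{\eqref}
\newcommand{\pd}{\partial}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\we}{\mathfrak{w}\!\mathfrak{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Differential substitutions and homogeneous spaces]
{Differential substitutions of evolution systems and homogeneous spaces}
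\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify differential substitutions onto an evolution system whose leading matrix has distinct eigenvalues. The substitutions may change the space variable. The order of the modified system must not exceed that of the given one, which is automatic unless its leading matrix is nilpotent. Each such substitution is a composition of a regular substitution and an invertible one, and the regular ones correspond to homogeneous spaces of a Wahlquist-Estabrook type algebra that pass an explicit test. This extends a theorem of Igonin from scalar equations to systems and answers his question about changes of $x$. As applications, we prove that substitutions onto the KdV equation have rank at most $4$, and that Miura type transformations from second order systems onto the nonlinear Schr\"odinger system have rank at most $3$. Both bounds are attained.
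\end{abstract}

\maketitle

\section{Introduction}

Consider two evolution systems with $k$ components,
\begin{gather}
\label{sv}
v^i_t=R^i(y,t,v^j_l),\qquad v^j_l=\pd^l v^j/\pd y^l,\\
\label{su}
u^i_t=P^i(x,t,u^j_l),\qquad u^j_l=\pd^l u^j/\pd x^l.
\end{gather}
A (differential) \emph{substitution} from~\er{sv} onto~\er{su} is a transformation
\begin{equation}
\label{sub}
x=S^0(y,t,v^j_l),\qquad u^i=S^i(y,t,v^j_l),\quad i=1,\dots,k,
\end{equation}
that takes solutions to solutions. We require that $D_yS^0\neq0$ and that the functions $t$, $S^0$, $D_x^lS^i$ ($i\ge1$, $l\ge0$) be independent, where $D_x=(D_yS^0)^{-1}D_y$. If $S^0=y$, the substitution is a \emph{Miura type transformation} (MT). The preimages of a solution of~\er{su} depend on finitely many constants, whose number is the \emph{rank} of the substitution. The rank of a scalar MT is its differential order. For systems the order is a poor measure, since it can be arbitrarily high even for invertible MTs.

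The problem is to describe all substitutions onto a given system~\er{su}. Drinfeld and Sokolov~\cite{ds} obtained MTs onto the KdV equation from homogeneous spaces. Igonin~\cite{ig} showed that translation-invariant MTs onto a scalar equation correspond to certain homogeneous spaces of its Wahlquist-Estabrook algebra~\cite{we}, and that MTs onto KdV have order at most $3$. For $k>1$ he found a condition that is sufficient but not necessary. He also asked whether the method extends to substitutions that change $x$, such as those in~\cite{sak,sok}.

Many MTs of particular systems are known~\cite{bpz,mb,ts}. Startsev~\cite{st} studied substitutions admitted by whole families of systems. Igonin and Manno~\cite{im} described the Lie algebras that govern zero-curvature representations (ZCRs) of systems, and constructions of MTs for differential-difference equations are given in~\cite{ig26}. We know of no earlier completeness theorem of the kind proved in~\cite{ig} for systems, or for substitutions that change $x$. Here we prove one that covers both cases.

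Choose integers $c_1,\dots,c_k$ and give $u^i_l$ the \emph{weight} $c_i+l$. Let $p\ge1$. System~\er{su} has \emph{order} $\le p$ if each $P^i$ involves only $x$, $t$ and variables of weight $\le c_i+p$. Its \emph{symbol} is then the matrix $\|\pd P^i/\pd u^j_{p+c_i-c_j}\|$, entries with a negative subscript being zero. For zero weights these are the usual order and leading matrix. The system has \emph{simple spectrum} if its symbol has $k$ distinct eigenvalues. This holds for scalar equations, for generic systems, and for the nonlinear Schr\"odinger (NLS), Boussinesq and Hirota-Satsuma systems.

Let $c'_i$ be weights for~\er{sv}, and put
$$
L^i_{jl}=\frac{\pd S^i}{\pd v^j_l}-D_x(S^i)\frac{\pd S^0}{\pd v^j_l}.
$$
We call~\er{sub} \emph{regular} if $L^i_{jl}=0$ for $l>c_i-c'_j$ and $\det\|L^i_{j,c_i-c'_j}\|\neq0$.

Suppose that~\er{su} has order $\le p$ and simple spectrum. We prove that every substitution from a system of order $\le p$ is a regular substitution followed by an invertible one (Theorem~\ref{fact}). We then give necessary and sufficient conditions for a ZCR and a Lie algebra action to produce a regular substitution (Theorem~\ref{crit}). Together these results classify substitutions by homogeneous spaces (Theorem~\ref{class}). Translation invariance is not assumed. For $k=1$ all the hypotheses hold automatically, so the question of~\cite{ig} has a positive answer.

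As a first application, we show that substitutions onto KdV have rank at most $4$, and we construct one of rank $4$. Thus the bound of~\cite{ig} fails by exactly one when $x$ may change. As a second application, we show that MTs from second order systems onto NLS have rank at most $3$, which is also sharp.

Two cases with $k>1$ remain open. If the symbol of~\er{su} has a multiple eigenvalue, we describe only the regular substitutions. We also do not treat modified systems whose order exceeds $p$ for every choice of weights; their symbols are necessarily nilpotent.

Several tools are borrowed. The comparison of two filtrations through intermediate ones is standard for modules over rings of differential operators, and our use of eigenvalues is akin to the formal diagonalization in~\cite{msy}. Lemma~\ref{jet} and Theorem~\ref{crit} adapt the Goursat normal form~\cite{car,vas} and the linearization criterion of Jakubczyk and Respondek~\cite{jr}. These criteria test a given filtration of the space of $1$-forms. The new point is that the time evolution leaves only a discrete set of filtrations to be tested, all of them determined by~\er{su} alone.

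Section~\ref{flags} studies these filtrations, and Section~\ref{factor} proves the factorization theorem. Section~\ref{zcrs} relates regular substitutions to ZCRs. Section~\ref{wes} contains the classification and the two applications.

\section{Flags of Cartan forms}
\label{flags}

All functions are complex-analytic, and all statements are local near a generic point.

Let $\CE$ be the space with coordinates $x,t,u^i_l$, or its product with a finite-dimensional manifold to which the total derivatives $D_x,D_t$ have been extended as commuting vector fields. We denote these fields by $D$ and $T$. Let $K$ be the field of meromorphic functions on $\CE$, each depending on finitely many coordinates. Let $\Omega$ be the $K$-space of $1$-forms \emph{modulo} $dt$, and let $\CC\subset\Omega$ consist of the forms that annihilate $D$ (the \emph{Cartan forms}). Angle brackets denote the span over $K$. A finite-dimensional subspace $I\subset\Omega$ is \emph{integrable} if $dI\equiv0\bmod I$. By the Frobenius theorem, with $t$ as a parameter, it is then spanned by differentials of functions, called its first integrals.

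For a function $z$ with $Dz\neq0$ put
$$
D_z=(Dz)^{-1}D,\qquad T_z=T-(Tz)D_z,\qquad \delta_zf=df-(D_zf)\,dz,
$$
and write $\delta=\delta_x$. The fields $D_z,T_z$ are the total derivatives for the independent variables $z,t$. They act on $\CC$ by Lie derivatives and commute with each other and with $\delta_z$. On $\CC$ the Lie derivative along $gD$ is $g$ times that along $D$. Hence the next definition does not change if $D,T$ are replaced by $D_z,T_z$.

\begin{definition}
A \emph{flag} in a $(D,T)$-invariant subspace of $\CC$ is an increasing sequence of finite-dimensional subspaces $F_j$, $j\in\mathbb Z$, that exhausts this subspace and has the following properties: $F_j=0$ for $j\ll0$, the spaces $\gr_jF=F_j/F_{j-1}$ have bounded dimension, and
\begin{equation}
\label{down}
F_{j-1}=\{\omega\in F_j\mid D\omega\in F_j\}\qquad\forall\,j.
\end{equation}
The flag has \emph{order} $\le p$ if $TF_j\subset F_{j+p}$ for all $j$. Its \emph{shifts} are the flags $F[a]_j=F_{j+a}$.
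\end{definition}

By~\er{down}, $D$ induces injective $K$-linear maps $\xi\colon\gr_jF\to\gr_{j+1}F$. For large $j$ they are bijective, and we use them to identify these $\gr_jF$ with one space $\gr F$. In particular, $F_{j+1}=F_j+DF_j$ for large $j$. Together with~\er{down}, this shows that two flags $F,F'$ in the same space satisfy
\begin{equation}
\label{comm}
F'[-a]\subset F\subset F'[a]\quad\text{for some }a.
\end{equation}
Therefore $\dim\gr F=\dim\gr F'$. The termwise intersection $F\cap F'$ is again a flag. Indeed, it satisfies~\er{down}, so the dimensions of its quotients do not decrease, and they are bounded because $\dim F_j$ grows linearly.

If $F$ has order $\le p$, then $T$ induces $K$-linear maps $\tau\colon\gr_jF\to\gr_{j+p}F$ commuting with $\xi$. The operator $\xi^{-p}\tau$ on $\gr F$ is the \emph{symbol} of $F$. Let $U\subset\gr F$ be an invariant subspace of the symbol. For large $j$ let $F^U_j$ be the preimage of $U$ in $F_{j+1}$, and define the remaining terms by~\er{down}. We call $F^U$ a \emph{modification} of $F$. It lies between $F$ and $F[1]$. It has order $\le p$, because the required inclusions hold for large $j$ and are inherited under~\er{down}, as $T$ commutes with $D$.

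Write $K_0,\Omega_0,\CC_0$ for the objects attached to system~\er{su} itself. Its \emph{standard flag} $G$ in $\CC_0$ is
$$
G_j=\operatorname{span}_{K_0}\{\delta u^i_l\mid c_i+l\le j\}.
$$
It has order $\le p$ exactly when the system does, and the two symbols are then transposes of each other.

\begin{lemma}
\label{desc}
Let~\er{su} have order $\le p$ and simple spectrum, and let $K\supset K_0$ be a field to which $D,T$ extend as commuting derivations. Then every flag $F$ of order $\le p$ in $K\otimes\CC_0$ is obtained from a shift of $K\otimes G$ by finitely many modifications. Its symbol has the same eigenvalues as that of~\er{su}, and $F=K\otimes F^0$ for a flag $F^0$ of order $\le p$ in $\CC_0$.
\end{lemma}

\begin{proof}
First let $E\subset\hat E\subset E[1]$ be flags of order $\le p$. The subspaces $U_j=\hat E_j/E_j\subset\gr_{j+1}E$ satisfy $\xi U_j\subset U_{j+1}$ and $\tau U_j\subset U_{j+p}$. So for large $j$ they define one invariant subspace $U\subset\gr E$, and $\hat E=E^U$. The exact sequences
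$$
0\to E_j/\hat E_{j-1}\to\hat E_j/\hat E_{j-1}\to\hat E_j/E_j\to0
$$
are compatible with $\xi$ and $\tau$, and for large $j$ their outer terms are $(\gr E)/U$ and $U$. Hence the symbols of $E$ and $\hat E$ have the same characteristic polynomial.

Now put $E^a=F\cap(K\otimes G)[a]$. These flags have order $\le p$, and $E^a\subset E^{a+1}\subset E^a[1]$. By~\er{comm}, $E^a$ is a shift of $K\otimes G$ for $a\ll0$ and equals $F$ for $a\gg0$. This proves the claims about modifications and eigenvalues.

Near a generic point the eigenvalues belong to $K_0$. Since they are distinct, every invariant subspace is a sum of eigenlines. So if $E^a$ is defined over $K_0$, then so are the terms $E^{a+1}_j$ with large $j$, and by~\er{down} all the others. Induction on $a$ completes the proof.
\end{proof}

We next recognize the flags that are standard in some coordinates. If $F$ is the standard flag of a system with independent variable $z$, then
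\begin{equation}
\label{str}
d\omega\equiv dz\wedge D_z\omega\mod F_j\qquad\forall\,\omega\in F_j,
\end{equation}
as one checks on the basis forms.

\begin{lemma}
\label{jet}
Let $F$ be a flag in $\CC$ with $\dim\gr F=k$, and let $F_b$ be its first nonzero term. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There are functions $z,\tilde u^1,\dots,\tilde u^k$ such that $z,t,D_z^l\tilde u^i$ are coordinates on $\CE$, and $F$ is their standard flag for some weights $\tilde c_i$.
\item[(b)] There is $z$ with $Dz\neq0$ such that all $F_j+\langle dz\rangle$ are integrable.
\item[(c)] For each $\theta$ in a basis of $F_b$ the form $d\theta\bmod F_b$ is decomposable. If $\Pi_\theta\subset\Omega$ is the preimage of its plane and $I=\bigcap_\theta\Pi_\theta$, then $I\not\subset\CC$ and $F_j+I$ is integrable for all $j\ge b$.
\end{enumerate}
One can use the same $z$ in \textup{(a)} and \textup{(b)}. If $F$ has order $\le p$, the functions $\tilde u^i$ satisfy an evolution system of order $\le p$.
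\end{lemma}

\begin{proof}
(b)$\Rightarrow$(a). Each $F_j$ is spanned by forms $\delta_zf$. Suppose that we have chosen functions $\tilde u^i$ of weights $\tilde c_i<j$ such that the forms $\delta_zD_z^l\tilde u^i$ of weight $<j$ are a basis of $F_{j-1}$. Those of weight $j$ are independent in $\gr_jF$, since $\xi$ is injective. Complete them to a basis of $\gr_jF$ by forms $\delta_zf$, and take these $f$ as new functions $\tilde u^i$ of weight $j$. The process stops after $k$ functions have been chosen. Then the differentials of $z$ and $D_z^l\tilde u^i$ are a basis of $\Omega$, which gives~(a). If $F$ has order $\le p$, then $\delta_zT_z\tilde u^i\in F_{\tilde c_i+p}$. So $T_z\tilde u^i$ depends only on $z$, $t$ and variables of weight $\le\tilde c_i+p$.

(a)$\Rightarrow$(c). By~\er{str},
\begin{equation}
\label{pi}
\Pi_\theta=F_b+\langle dz,D\theta\rangle.
\end{equation}
The forms $D\theta$ are independent modulo $F_b$. So $I=F_b+\langle dz\rangle$ if $\dim F_b\ge2$, and $I=\langle\theta,D\theta,dz\rangle$ if $\dim F_b=1$. In both cases each $F_j+I$ is spanned by differentials of coordinates.

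(c)$\Rightarrow$(b). Choose a first integral $z$ of $I$ with $Dz\neq0$. The contraction of $d\theta$ with $D$ is $D\theta$, so $D\theta\in\Pi_\theta$. Thus~\er{pi} and the above description of $I$ hold again. They give $F_j+\langle dz\rangle=F_j+I$ for $j\ge b$, except when $j=b$ and $\dim F_b=1$. In that case $d\theta\equiv0\bmod\langle\theta,dz\rangle$ by~\er{pi}.
\end{proof}

A flag with these properties will be called a \emph{jet flag}. Condition~(c) is checked by differentiation and linear algebra. Only finitely many $j$ matter, since integrability passes from $j$ to $j+1$ once $F_{j+1}=F_j+DF_j$.

\section{Factorization of substitutions}
\label{factor}

Consider a substitution~\er{sub}. Let $K,\Omega,\CC$ refer to~\er{sv}, let $F^v$ be the standard flag of~\er{sv}, and let $D,T$ be the total derivatives for the variables $x=S^0$ and $t$. The independence assumption gives inclusions $K\otimes\Omega_0\subset\Omega$ and $K\otimes\CC_0\subset\CC$. The spaces
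$$
F'_j=F^v_j\cap(K\otimes\CC_0)
$$
form a flag in $K\otimes\CC_0$, so $\dim\gr F'=\dim\gr G=k$. Hence
\begin{equation}
\label{grgr}
\gr_jF'=\gr_jF^v\quad\text{for large }j.
\end{equation}
It follows that $K\otimes\CC_0$ has finite codimension in $\CC$. This codimension is the rank of the substitution.

We have $\delta u^i=\sum L^i_{jl}\,\delta_yv^j_l$. Thus regularity means that $K\otimes G\subset F^v$ and that the induced maps $K\otimes\gr_jG\to\gr_jF^v$ are injective for large $j$. They commute with $\xi$, so they are then injective for all $j$. Therefore \emph{the substitution is regular if and only if $F'=K\otimes G$.}

\begin{lemma}
\label{nilp}
If~\er{su} has order $\le p$ and~\er{sv} has order $\le p'$ with $p'>p$, then the corresponding symbol of~\er{sv} is nilpotent.
\end{lemma}

\begin{proof}
Applying~\er{comm} to $F'$ and $K\otimes G$, we get $T^NF'_j\subset F'_{j+2a+Np}$ for all $N$. For large $N$ we have $2a+Np<Np'$, so by~\er{grgr} the map $\tau^N$ vanishes on $\gr F^v$. As $p'\ge2$, replacing $D,T$ by $D_y,T_y$ only multiplies the symbol by a scalar.
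\end{proof}

\begin{theorem}
\label{fact}
Let~\er{su} have order $\le p$ and simple spectrum. Let~\er{sub} be a substitution from a system~\er{sv} that has order $\le p$ for some weights; by Lemma~\ref{nilp}, this holds whenever~\er{sv} has a non-nilpotent symbol. Then~\er{sub} is the composition of a regular substitution from~\er{sv} onto a system $\tilde\CE$ of order $\le p$ and an invertible substitution from $\tilde\CE$ onto~\er{su}. If~\er{sub} is an MT, both factors can be chosen to be MTs.
\end{theorem}

\begin{proof}
The flag $F'$ has order $\le p$, so $F'=K\otimes F^0$ by Lemma~\ref{desc}. It suffices to prove that $F^0$ is a jet flag, with $z=x$ in the case of an MT. Indeed, Lemma~\ref{jet} then provides new coordinates $z,\tilde u^i$ for~\er{su}, which define $\tilde\CE$ and the invertible factor. The standard flag of $\tilde\CE$ is $F^0$, so the other factor is regular.

We use the following observation.
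\begin{itemize}
\item[$(*)$] If $J\subset\Omega$ is integrable and $J\cap(K\otimes\Omega_0)=K\otimes J_0$ with $J_0\subset\Omega_0$, then $J_0$ is integrable.
\end{itemize}
It holds because the map $\Lambda^2(\Omega_0/J_0)\to\Lambda^2(\Omega/J)$ is injective and kills $d\omega$ for every $\omega\in J_0$.

For an MT, apply $(*)$ to $J=F^v_j+\langle dx\rangle$. This gives condition~(b) of Lemma~\ref{jet} with $z=x$.

In general we verify condition~(c). Let $F^0_b$ be the first nonzero term of $F^0$, and let $\theta$ run through a basis of it. The forms $\theta$ are independent modulo $F^v_{b-1}$, so the forms $D\theta$ are independent modulo $F^v_b$. The space $K\otimes(\Omega_0/F^0_b)$ embeds in $\Omega/F^v_b$, and there $d\theta=dy\wedge D_y\theta$ by~\er{str}. Hence $d\theta\bmod F^0_b$ is decomposable, and the embedding identifies its plane with $\langle dy,D\theta\rangle$. Consequently the image of $K\otimes I$ is $\langle dy\rangle$ if $\dim F^0_b\ge2$, and is $\langle dy,D\theta\rangle$ if $\dim F^0_b=1$. So $I\not\subset\CC_0$, and
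$$
F^v_j+K\otimes I=F^v_j+\langle dy\rangle
$$
for all $j\ge b$, except when $j=b$ and $\dim F^0_b=1$. The right-hand side is integrable, and the left-hand side meets $K\otimes\Omega_0$ in $K\otimes(F^0_j+I)$. By $(*)$, the space $F^0_j+I$ is integrable.

In the exceptional case $\theta\wedge d\theta\neq0$ and $\theta\wedge d\theta\wedge d\theta=0$. By the Pfaff-Darboux theorem, $\theta$ is proportional to $dz_1-z_2\,dz_0$ for some functions $z_0,z_1,z_2$. Then $I=\Pi_\theta$ is spanned by $dz_0,dz_1,dz_2$ and is integrable too.
\end{proof}

\section{Substitutions from ZCRs}
\label{zcrs}

In this section~\er{su} is any system of order $\le p$; its spectrum plays no role. We shift the weights so that $\max c_i=0$.

Let $s\in\{0,1\}$. A \emph{covering of weight $s$} (cf.~\cite{kv}) is a system
\begin{equation}
\label{cov}
w^a_x=A^a,\qquad w^a_t=B^a,\qquad a=1,\dots,n,
\end{equation}
compatible modulo~\er{su}. Here $w^a$ are coordinates on a manifold $W$. Besides $w,x,t$, the functions $A^a$ may involve the $u^i_l$ of weight $\le s$, and the functions $B^a$ those of weight $\le s+p-1$. For the vector fields $A=\sum A^a\pd/\pd w^a$ and $B=\sum B^a\pd/\pd w^a$, compatibility reads
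\begin{equation}
\label{zc}
D_xB-D_tA+[A,B]=0,
\end{equation}
and we have $D=D_x+A$, $T=D_t+B$. Vector fields tangent to $W$ are called \emph{vertical}. A \emph{gauge transformation} is an invertible change of the $w^a$ that may depend on $x$, $t$ and variables of weight $\le s-1$.

For a covering put
\begin{equation}
\label{cf}
F_j=K\otimes G_j+\langle\delta w^1,\dots,\delta w^n\rangle,\qquad j\ge s-1,
\end{equation}
and define the lower terms by~\er{down}. Then~\er{down} and $TF_j\subset F_{j+p}$ hold for all $j$. So $F$ is a flag of order $\le p$ provided that $F_j=0$ for $j\ll0$.

We say that the covering \emph{defines a substitution} if $F$ is a jet flag, and \emph{defines an MT} if it is a jet flag with $z=x$. The coordinates of Lemma~\ref{jet}(a) then serve as $y,v^i$, and~\er{sub} expresses $x,u^i$ through them. This substitution has rank $n$. It is regular, because $F'_j=K\otimes G_j$ for $j\ge s-1$ and hence for all $j$.

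\begin{lemma}
\label{tocov}
Every regular substitution from a system of order $\le p$ is defined by a covering of weight $1$ with $F=F^v$. Every regular MT from such a system is defined by a covering of weight $0$ with $F=F^v$. In each case the covering is unique up to a gauge transformation.
\end{lemma}

\begin{proof}
Take $s=0$ for the statement on MTs and $s=1$ for the other one. For $j\ge0$ the injection $K\otimes\gr_jG\to\gr_jF^v$ is bijective by dimension. So $F^v_j=K\otimes G_j+F^v_{s-1}$ for $j\ge s-1$.

We claim that $F^v_{s-1}+\langle dx\rangle$ is integrable. For an MT this is clear. Let $s=1$, and let $\theta$ be one of the $k$ forms $\delta u^i_l$ of weight $0$. Comparing $d\theta=dx\wedge D\theta$ with~\er{str}, we find $\delta_yx\wedge D\theta\equiv0\bmod F^v_0$. Hence $\delta_yx\in F^v_0+\langle D\theta\rangle$. If $k\ge2$, this forces $\delta_yx\in F^v_0$, so $F^v_0+\langle dx\rangle=F^v_0+\langle dy\rangle$. If $k=1$, then for fixed $t$ the function $x$ is defined on the space with coordinates $y$ and the $v_l$ of weight $\le1$. On this space $F^v_0+\langle dx\rangle$ has corank one, so it is integrable.

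Complete $x$ and the $u^i_l$ of weight $\le s-1$ to a basis of first integrals of $F^v_{s-1}+\langle dx\rangle$ by functions $w^a$. They are unique up to a gauge transformation, and~\er{cf} holds for $F^v$. By regularity, $x,t,u^i_l,w^a$ are coordinates. The inclusions $\delta Dw^a\in F^v_s$ and $\delta Tw^a\in F^v_{s+p-1}$ give~\er{cov}.
\end{proof}

A \emph{ZCR of weight $s$} is a pair of functions $M,N$ with values in a Lie algebra $\mg$ that satisfy~\er{zc} in place of $A,B$ and depend on $x,t,u^i_l$ in the same way. An action $\rho$ of $\mg$ by vector fields on $W$ yields the covering $A=\rho(M)$, $B=\rho(N)$.

In the semidirect sum of vector fields on the jet space and $\mg$-valued functions, define elements $Y^i_j$, $j\in\mathbb Z$, by
$$
Y^i_j=\frac{\pd}{\pd u^i_{j-c_i}}\quad(j\ge s),\qquad Y^i_{j-1}=[Y^i_j,\,D_x+M].
$$
For $j\ge c_i$ the element $Y^i_j$ is $\pd/\pd u^i_{j-c_i}$ plus a $\mg$-valued function, and for $j<c_i$ it is a $\mg$-valued function. All brackets of these elements are $\mg$-valued functions. With $\nabla=D_x+\ad M$, the functions
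$$
Y^i_{c_i-1}=\sum_l(-\nabla)^l\frac{\pd M}{\pd u^i_l}
$$
are Marvan's characteristic elements~\cite{mar}.

\begin{definition}
Let $m\ge0$.
\begin{itemize}
\item $V^m$ is the $K_0$-span of the functions $Y^i_j$ with $-m\le j<c_i$.
\item $\mg^m$ is the smallest Lie algebra of $\mg$-valued functions over $K_0$ that contains $V^m$ and the brackets of all $Y^i_j$ with $j\ge-m$, and is stable under $\ad Y^i_j$ for $j\ge-m$.
\item $\mh^m$ is the $K_0$-span of $V^m$ and the pairwise brackets of all $Y^i_j$ with $j>-m$.
\end{itemize}
For a set $L$ of $\mg$-valued functions, $\rk L$ is the dimension of the subspace spanned by $\rho(L)$ in the tangent space to $W$ at a generic point of the covering.
\end{definition}

\begin{theorem}
\label{crit}
Consider the covering given by a ZCR of weight $s$ and an action $\rho$ on a manifold $W$ of dimension $n$.
\begin{enumerate}
\item For $s=0$, it defines an MT if and only if $\rk\mg^m=\rk V^m$ for all $m\ge1$ and $\rk\mg^m=n$ for some $m$.
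\item For $s=1$, it defines a substitution if and only if $\rk V^m=n$ for some $m$ and the flag $F$ satisfies condition~\textup{(c)} of Lemma~\ref{jet}.
\item For $s=1$, $k=1$ and $n\ge1$, the conditions in~\textup{(2)} are equivalent to
$$
\rk V^n=n,\qquad\rk\mh^{n-1}<n.
$$
\end{enumerate}
In each case these conditions imply that $\rho$ is transitive.
\end{theorem}

\begin{proof}
We regard the $Y^i_j$ as vector fields on the covering. For $j\ge s-1$ we have
\begin{equation}
\label{ann}
F_j=\{\omega\in\CC\mid\omega(Y^i_l)=0\ \text{for all }i\text{ and all }l>j\}.
\end{equation}
The identity $(D\omega)(Y)=D(\omega(Y))+\omega([Y,D])$ and~\er{down} extend this to all $j$. The fields $Y^i_l$ with $l\ge c_i$ project to the coordinate fields $\pd/\pd u^i_{l-c_i}$. Hence the vertical fields annihilated by $F_{-m-1}$ are exactly those in $\langle\rho(V^m)\rangle$. It also follows that $F_j=0$ for $j\ll0$ if and only if $\rk V^m=n$ for some $m$. This proves~(2) and the transitivity.

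(1) For $j\ge-1$ the space $F_j+\langle dx\rangle$ is integrable by~\er{cf}. By~\er{ann}, the space $F_{-m-1}+\langle dx\rangle$ is integrable if and only if the fields $Y^i_j$ with $j\ge-m$ span an involutive distribution. Their brackets are vertical and belong to $\rho(\mg^m)$. So the distribution is involutive if $\rk\mg^m=\rk V^m$. Conversely, if it is involutive, then its vertical part $\langle\rho(V^m)\rangle$ contains $\rho(\mg^m)$. It remains to apply Lemma~\ref{jet}(b).

(3) Here $V^m$ is spanned by $\nabla^lY_{-1}$ with $l<m$, so its rank grows by one at each step until it stabilizes. Thus $F$ is a flag if and only if $\rk V^n=n$. In that case its first nonzero term is $F_{-n}=\langle\theta\rangle$, and $F_{l-n}=\langle\theta,\dots,D^l\theta\rangle$.

The inequality $\rk\mh^{n-1}<n$ now says that $\theta([Y_a,Y_b])=0$ for $a,b\ge2-n$. By~\er{ann}, this means $d\theta\equiv0\bmod\langle\theta,D\theta,dx\rangle$. Since the contraction of $d\theta$ with $D$ is $D\theta$, this is equivalent to decomposability of $d\theta\bmod\theta$. The rest of condition~(c) follows from decomposability. Indeed, $I=\Pi_\theta$ is not contained in $\CC$ and is integrable by the Pfaff-Darboux theorem. If $z$ is a first integral of $I$ with $Dz\ne0$, the spaces $F_j+I$ are generated from $I$ by $D_z$, so they are integrable as well.
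\end{proof}

\begin{corollary}
If a ZCR of weight $0$ satisfies $\mg^l=\mg^m$ for all $l\ge m$, then the MTs defined by it have rank at most $\sum_i\max(0,m+c_i)\le km$.
\end{corollary}

\begin{proof}
We have $n=\rk\mg^m=\rk V^m$, and the sum counts the generators of $V^m$.
\end{proof}

\begin{remark}
For $k=1$ and $M=M(u)$, the algebras $\mg^m$ are those of~\cite{ig} with scalars extended to $K_0$. The criterion found there asks that $\mg^{n-1}$ be intransitive. Part~(3) shows the effect of allowing changes of $x$: this subalgebra is replaced by the subspace $\mh^{n-1}$, which need not be closed under the bracket.
\end{remark}

\section{Wahlquist-Estabrook algebras and substitutions}
\label{wes}

\subsection{General results}

Fix a system with weights and a generic point of its jet space. Regard the Taylor coefficients of a ZCR of weight $s$ at this point as free generators of a Lie algebra, and impose the relations obtained by expanding~\er{zc}. Denote the resulting algebra by $\we_s$. Functions with values in it are understood as formal power series, and we consider only those actions for which the series $\rho(M),\rho(N)$ converge. By construction, these actions are the same as coverings of weight $s$.

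This is the construction of~\cite{im}, with weights and without fixing a gauge. In computations $\we_s$ can be replaced by any algebra whose ZCR produces all coverings of weight $s$ up to gauge transformations.

Let $\CJ$ be the set of jet flags of order $\le p$ in $\CC_0$, taken up to shift. Let $\CJ_x\subset\CJ$ consist of those that admit $z=x$. For each $F^0\in\CJ$ fix a system $\CE(F^0)$ as in Lemma~\ref{jet}, with $z=x$ if $F^0\in\CJ_x$. Call two substitutions onto~\er{su} \emph{equivalent} if their sources are related by an invertible substitution that commutes with the maps to~\er{su} and matches the standard flags up to shift.

\begin{theorem}
\label{class}
Let~\er{su} have order $\le p$ and simple spectrum. Equivalence classes of substitutions of rank $n$ onto~\er{su} from weighted systems of order $\le p$ correspond bijectively to pairs $(F^0,[\rho])$. Here $F^0\in\CJ$, and $[\rho]$ is a gauge class of transitive actions of the algebra $\we_1$ of $\CE(F^0)$ on an $n$-dimensional manifold that satisfy Theorem~\ref{crit}\textup{(2)}.

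The same holds for MTs, with $\CJ_x$, $\we_0$ and Theorem~\ref{crit}\textup{(1)}. For $k=1$ one has $\CJ=\{G\}$, and the classification covers all substitutions.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{fact} assigns to a substitution a flag $F^0\in\CJ$, which depends only on its equivalence class, and a regular substitution onto $\CE(F^0)$. Lemma~\ref{tocov} turns the latter into a gauge class of coverings, and Theorem~\ref{crit} says which coverings occur. Conversely, the covering determines the source together with its flag~\er{cf}, and hence the substitution up to equivalence. For $k=1$ every modification is a shift, so $\CJ=\{G\}$ by Lemma~\ref{desc}, and every source has order $\le p$ by Lemma~\ref{nilp}.
\end{proof}

\begin{remark}
The set $\CJ$ is at most countable. By Lemma~\ref{desc}, it is obtained by applying the test of Lemma~\ref{jet} to the iterated modifications of $G$, and each flag has $2^k$ modifications. Suppose that all weights are zero and~\er{sub} has differential order $\le l$. Then $K\otimes G_j\subset F'_{j+l}$ with codimension at most $kl$, so at most $kl$ modifications are needed. Thus such substitutions involve only finitely many elements of $\CJ$.
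\end{remark}

\subsection{Substitutions onto the KdV equation}

Consider the equation
\begin{equation}
\label{kdv}
u_t=u_3+uu_1.
\end{equation}
We use van Eck's theorem~\cite{eck} in the form stated in~\cite[Section~4.2]{ig}. Let $e,f,h$ be a basis of $\msl_2$ with $[e,f]=h$, $[h,e]=2e$, $[h,f]=-2f$. Let $H$ be the Heisenberg algebra with basis $r_{-2},\dots,r_2$ whose nonzero brackets are $[r_{-1},r_1]=[r_2,r_{-2}]=r_0$. The theorem says that every covering of weight $0$ that does not involve $x,t$ comes from an action of $H\oplus\msl_2[\la]$, with $A$ equal to the image of
\begin{gather*}
X_1+\tfrac13uX_2+\tfrac16u^2X_3,\\
X_1=r_1-\tfrac12(e-\la f),\qquad X_2=r_{-1}+f,\qquad X_3=r_{-2}.
\end{gather*}

\begin{theorem}
Every substitution onto~\er{kdv} has rank at most $4$, and rank $4$ occurs.
\end{theorem}

\begin{proof}
Suppose that a covering of weight $1$ defines a substitution of rank $n\ge5$. Let $\Delta^m$ be the space of vector fields annihilated by $dt$ and $F_{-m-1}$. By~\er{str}, we have $[\Delta^m,\Delta^m]\subset\Delta^{m+1}$. Moreover,
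\begin{equation}
\label{sym}
\eta\in\Delta^4,\quad[\eta,D]=0,\quad\eta(u)=0\quad\Longrightarrow\quad\eta=0.
\end{equation}
Indeed, $\eta$ is annihilated by the generator $\theta$ of $F_{-n}$, and hence by all $D^l\theta$. These forms span $\CC$, so $\eta$ is a multiple of $D$, and $\eta(u)=0$ gives $\eta=0$.

Put $\nabla'=\ad(\pd_x+u_1\pd_u+A)$. The coefficients of $u_4$ and $u_3$ in~\er{zc} give
$$
B=u_3A_{u_1}-\tfrac12u_2^2A_{u_1u_1}+u_2(A_u-\nabla'A_{u_1})+B_0,
$$
where $B_0$ does not involve $u_2,u_3$. The coefficients of $u_2^3$ and $u_2^2$ then give $A_{u_1u_1u_1}=0$ and $\nabla'A_{u_1u_1}=0$. So the field $A_{u_1u_1}=[Y_1,Y_0]\in\Delta^1$ commutes with $D$, and it vanishes by~\er{sym}. Now take first integrals of $Y_0=\pd_u+A_{u_1}$ as new coordinates $w^a$. After this gauge transformation the covering has weight $0$.

Following~\cite[Section~4.1]{ig}, we count $x,t$ among the coordinates of the fibre. Van Eck's theorem then gives an action of $H\oplus\msl_2[\la]$ on the space of $x,t,w$. Omitting $\rho$, we have
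$$
Z:=\pd_x+A=X_1+\tfrac13uX_2+\tfrac16u^2X_3.
$$
The fields $Z$ and $\pd_u$ lie in $\Delta^0$, so $X_2+uX_3\in\Delta^1$. Hence $\Delta^2$ contains $X_3$, $X_2$, $X_1$ and
$$
Q:=-2[Z,X_2+uX_3]=-2[X_1,X_2]=2r_0+h.
$$
Next, $\Delta^3$ contains $[Q,X_2]=-2f$ and $[X_1,Q]=e+\la f$. Finally, $\Delta^4$ contains $[f,X_1]=\frac12h$ and $[Q,e+\la f]=2(e-\la f)$. Therefore $r_0,r_1\in\Delta^4$.

The field $r_0$ is central, so it is zero by~\er{sym}. Then $r_1$ commutes with $D$ and is zero as well. But $e-\la f$ is a multiple commutator of $X_1,X_2$, which map $x$ to constants. So $r_1(x)=X_1(x)=1$, a contradiction. The next example has rank $4$.
\end{proof}

\begin{example}
Put $U=u/6$ and consider the linear problem of~\er{kdv} for two values of the spectral parameter:
\begin{align*}
\varphi_{xx}&=(1-U)\varphi,&\varphi_t&=(4+2U)\varphi_x-U_x\varphi,\\
\psi_{xx}&=-U\psi,&\psi_t&=2U\psi_x-U_x\psi.
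\end{align*}
This is a covering with $n=4$. Set
$$
\alpha=\log(\varphi_x\psi-\varphi\psi_x),\quad\beta=\log\frac\varphi\psi,\quad y=\beta_x,\quad v=\tfrac12(\beta-2xy+y^2\alpha).
$$
Then $\alpha_x=1/y$, and we are using the Weierstrass parametrization of the null curves $\alpha_x\beta_x=1$. Differentiation with respect to $y$ gives $v_1=y\alpha-x$, $v_2=\alpha$ and $v_3=1/(yy_x)$. From $\psi^2=\mathrm e^{\alpha-\beta}/y$ we find $\sigma=\psi_x/\psi$ and obtain
\begin{equation}
\label{r4}
x=yv_2-v_1,\quad u=-6\Bigl(\frac{D_y\sigma}{yv_3}+\sigma^2\Bigr),\quad\sigma=\frac{1-y^2}{2y}-\frac1{2y^2v_3}.
\end{equation}
The $l+6$ independent functions $x,\varphi,\varphi_x,\psi,\psi_x,u,\dots,u_l$ are thus expressed through the $l+6$ functions $y,v,\dots,v_{l+4}$. So $y,t,v_l$ are coordinates on the covering, and~\er{r4} has rank $4$. The time equations give
$$
\beta_t=4(\sigma+y)+2Uy,\qquad y\alpha_t=4-2U-4\sigma(\sigma+y).
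$$
The derivative of $v$ in $t$ at fixed $y$ is $\frac12(\beta_t+y^2\alpha_t)$. Hence the modified equation is
$$
v_t=-\frac1{2y^3v_3^2}+\frac{y^4+6y^2+1}{2y}.
$$
\end{example}

\subsection{MTs onto the nonlinear Schr\"odinger system}

Consider the system
\begin{equation}
\label{nls}
q_t=q_2+2q^2r,\qquad r_t=-r_2-2qr^2.
\end{equation}
It has the invertible auto-transformation~\cite{lsy}
$$
\Phi\colon\quad\tilde q=q_2-q_1^2/q+q^2r,\qquad\tilde r=1/q.
$$
Give $q$ the weight $-\nu$ and $r$ the weight $0$. For $|\nu|\le2$ the system has order $\le2$ and eigenvalues $\pm1$. Denote its standard flag by $G^\nu$.

\begin{theorem}
Let an MT map a system of order $\le2$, with any weights, onto~\er{nls}. After composition with an integer power of $\Phi$, it is regular for some $\nu$ with $|\nu|\le2$, up to a common shift of the weights. Its rank is at most $3$, and rank $3$ occurs.
\end{theorem}

\begin{proof}
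\emph{Step 1: the flags.} We consider flags up to shift. By Lemma~\ref{desc}, each flag of order $\le2$ has two nontrivial modifications, one for each eigenline. For $|\nu|\le1$ those of $G^\nu$ are $G^{\nu\pm1}$. Let $\tilde G^\nu$ be the standard flags of $\tilde q,\tilde r$. The formula for $\Phi$ shows that $G^2=\tilde G^{-2}$. The modifications of this flag are $G^1$ and $\tilde G^{-1}$, which correspond to the distinct lines spanned by $\delta r$ and $\delta\tilde q$. So the images of the flags $G^\nu$ under powers of $\Phi$ form a set closed under modifications, and by Lemma~\ref{desc} there are no other flags of order $\le2$. This proves the first claim.

The map $\Phi$ preserves rank, and the symmetry $(q,r,t)\mapsto(r,q,-t)$ reverses the sign of $\nu$. So it remains to bound $n$ for a covering of weight $0$ that defines an MT, where $\nu\in\{0,1,2\}$. We may assume $n\ge3$.

We now write $V^m$ for the distribution $\langle\rho(V^m)\rangle$, and $C_q,C_r$ for the characteristic elements. Then
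$$
V^m=\langle\nabla^lC_r\ (l<m),\ \nabla^lC_q\ (l<m-\nu)\rangle,\qquad\nabla=\ad D.
$$
By Theorem~\ref{crit}(1), $V^m$ is involutive, is stable under $\ad Y^i_j$ for $j\ge-m$, and has rank $n$ for large $m$.

\emph{Step 2: if $\nu\ge1$, no nonzero $\eta\in V^1$ commutes with $D$.} Linearize~\er{zc} along a solution $(\dot q,\dot r)$ of the linearization of~\er{nls}. This shows that $[T,\dot qC_q+\dot rC_r]$ lies in the image of $\nabla$. Integrating by parts and taking the coefficient of $\dot r$, we obtain Marvan's identity~\cite{mar}
$$
[T,C_r]=\nabla^2C_r+4qrC_r-2q^2C_q.
$$
If $\eta$ existed, $C_r$ would be a multiple of it, because $V^1=\langle C_r\rangle$. Both $C_r$ and $C_q$ would then lie in the $\nabla$-invariant space $\langle\eta,[T,\eta]\rangle$, which gives $n\le2$.

\emph{Step 3: after a gauge transformation, $A$ involves no derivatives of $q$.} We may assume $\nu\ge1$. Use $\mu=q_2+q^2r$ and its derivatives as coordinates in place of $q_2,q_3,\dots$. Then
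$$
\mu_t=\mu_2+4qq_1r_1+\gamma,\qquad\gamma=2q_1^2r+4qr\mu-2q^3r^2.
$$
Let $Z$ and $\Theta$ be the restrictions of $D$ and $T$ to functions of $x,t,q,q_1,w$. The field $Z$ depends on the parameters $r,\mu$, and $\Theta$ on $r,\mu,r_1,\mu_1$. Expanding $[D,T]=0$ in $r_2,\mu_2,r_1,\mu_1$, we get
\begin{gather}
\notag
\Theta=\mu_1Z_\mu-r_1Z_r+\Theta^0(r,\mu),\qquad Z_{rr}=Z_{\mu\mu}=0,\\
\label{th}
\Theta^0_\mu=-[Z,Z_\mu],\qquad\Theta^0_r=[Z,Z_r]+4qq_1Z_\mu,\\
\label{free}
[Z,\Theta^0]=-2qr^2Z_r+\gamma Z_\mu.
\end{gather}
Write $Z=Z_0+rZ_1+\mu Z_2+r\mu Z_3$. Cross-differentiation of~\er{th} gives $[Z,Z_3]=0$.

The fields $Z_3$ and $[Z_r,Z_\mu]$ are vertical. For $\nu=2$ they are brackets of the fields $\pd_r,\pd_\mu,Z_r,Z_\mu$, which are annihilated by the integrable space $F_{-2}+\langle dx\rangle$. For $\nu=1$ we have $Z_3=0$, and $[Z_r,Z_\mu]=[C_r,\pd_{q_1}]$ is again a bracket of such fields. So both lie in $V^1$, and $Z_3=0$ by Step~2. Now
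$$
\Theta^0=\Theta^0(0,0)+r\bigl([Z_0,Z_1]+4qq_1Z_2\bigr)-\mu[Z_0,Z_2]-r\mu[Z_1,Z_2].
$$
The coefficients of $r\mu$, $r^2\mu$, $r\mu^2$ in~\er{free} show that $[Z_1,Z_2]$ commutes with $Z_0$, $Z_1$, $Z_2$. Hence $[Z_1,Z_2]=0$ by Step~2. The coefficient of $\mu^2$ shows that $Z_2$ commutes with $[Z_2,Z_0]$. These two fields project to $\pd_{q_1}$ and $\pd_q$. Take their common first integrals as new $w^a$. This is a gauge transformation, since for $\nu=1$ we already have $Z_2=\pd_{q_1}$. In the new coordinates
$$
Z_2=\pd_{q_1},\qquad[\pd_{q_1},Z_0]=\pd_q,\qquad[\pd_{q_1},Z_1]=0,
$$
so $A$ depends only on $x,t,w,q,r$.

\emph{Step 4: the commutation relations.} This is the classical prolongation computation (cf.~\cite{egm}), of which we derive the part we need. Restrict $D,T$ to functions of $x,t,w$ and repeat the expansion of Step~3 with $q$ in place of $\mu$. We find
\begin{gather*}
Z=X+qf+re+qr\kappa,\qquad[Z,\kappa]=0,\\
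\Theta^0=\hat X-q[X,f]+r[X,e]-qrh,\qquad[Z,\Theta^0]=2q^2rf-2qr^2e.
\end{gather*}
Here $X,\hat X,e,f,\kappa$ are fields on the space of $x,t,w$, the last three are vertical, and $h=[e,f]$. Comparing coefficients gives
\begin{gather*}
[h,e]=-2e,\qquad[h,f]=2f,\qquad(\ad e)^2X=(\ad f)^2X=0,\\
2[X,h]=[\kappa,\hat X],\qquad[\hat X,e]=(\ad X)^2e,\qquad[\hat X,f]=-(\ad X)^2f.
\end{gather*}
Thus $e,f,h$ define an action of an algebra $\ms\cong\msl_2$. The field $[\kappa,\hat X]=[\kappa,T]$ commutes with $D$ and with $\kappa$'s coefficient structure, in the sense that it commutes with each of $X,e,f,\kappa$. So $[X,h]$ commutes with $\ms$. Applying $(\ad f)^2$ to $(\ad e)^2X=0$ now yields $[X,h]=0$.

It follows that $X=X_0+h'$, where $X_0$ commutes with $\ms$, and $\sigma\mapsto\sigma'$ is an $\ms$-equivariant linear map from $\ms$ to vertical fields with
$$
e'=-\tfrac12[X,e],\qquad f'=\tfrac12[X,f],\qquad h'=[e',f]=[e,f'].
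$$
The relations for $\hat X$ give $[\hat X,h]=-4[X_0,h']$. Applying $\ad\hat X$ to $[h,e]=-2e$ shows that this field commutes with $e$. Hence $[X_0,e']=0$ and $[X_0,h']=0$.

So the Lie algebra generated by $\kappa,e,f,e'$ is stable under the adjoint action of every coefficient of $Z$. The distribution it spans contains $C_q=f+r\kappa$ and $C_r=e+q\kappa$, and hence all $V^m$. Since $V^m$ is involutive, we conclude that
\begin{equation}
\label{full}
\kappa,e,f,e'\in V^m\quad\Longrightarrow\quad\rk V^m=n.
\end{equation}

\emph{Step 5: the bound.} Note that $Y^q_{-\nu}=\pd_q$ and $\nabla C_r=-2e'-qh+q_1\kappa$. We shall use the following fact. If a section $\sigma$ of a distribution $V$ of constant rank vanishes at a point $o$, then $[\sigma,Y]_o\in V_o$ for every field $Y$. This is seen by expanding $\sigma$ in a frame of $V$. Below, $o$ is a generic point.

Let $\nu=0$. Then $V^1=\langle\kappa,e,f,h\rangle$ has rank $\le2$, and $V^2=V^1+\langle e',f'\rangle$ has rank $n$ by~\er{full}. Some nonzero $\sigma\in\ms$ vanishes at $o$. So the image of $[\sigma,\ms]$ under the prime map lies in $V^1$ at $o$. Since $[\sigma,\ms]$ has codimension one in $\ms$, we get $n\le3$.

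Let $\nu=1$. Then $V^2=\langle C_r,\nabla C_r,C_q\rangle$ is stable under $\pd_q$, so it contains $\kappa,e,f,e'$. Hence $n\le3$ by~\er{full}.

Let $\nu=2$. Then $V^2=\langle C_r,\nabla C_r\rangle=\langle\kappa,e,h,e'\rangle$ has rank $\le2$. By~\er{full}, the distribution $V^3$ has rank $n$, and
$$
V^3\subset V^2+\langle f,h',e''\rangle,\qquad e''=[h',e'].
$$
Some nontrivial combination $\sigma=a_1e+a_2e'+a_3h$ with constant coefficients vanishes at $o$. We have
$$
[\sigma,f]=a_1h+a_2h'+2a_3f,\qquad[\sigma,h']=2a_1e'-a_2e''.
$$
If $a_2\neq0$, then at $o$ we get $e''\in V^2$ and $h'\in V^2+\langle f\rangle$, so $n\le3$. If $a_2=0$ and $a_3\neq0$, then $[\sigma,e'']=-2a_3e''$. So $f,e''\in V^2$ at $o$, and again $n\le3$. If $a_2=a_3=0$, then $e$ vanishes at a generic point and hence identically. Then $h=f=e'=0$ and $n\le1$.

The next example has rank $3$.
\end{proof}

\begin{example}
Consider the covering of~\er{nls} with $W=\mathrm{SL}_2(\Com)$ given by
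$$
\Psi_x=\begin{pmatrix}0&q\\-r&0\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}qr&q_1\\r_1&-qr\end{pmatrix}\Psi.
$$
For equal weights it fails the test of Theorem~\ref{crit}(1), since $V^1=\langle e,f\rangle$ is not involutive. For $\nu=1$ it passes, with $\rk V^1=1$ and $\rk V^2=3$. Let $v\in\Com^2$ be the first row of $\Psi$. The second row is $v_1/q$, and we obtain the MT
$$
q=\det(v,v_1),\qquad r=\frac{\det(v_1,v_2)}{\det(v,v_1)^2}
$$
of rank $3$ from the second order system
$$
v_t=v_2+2\,\frac{\det(v_1,v_2)}{\det(v,v_1)}\,v.
$$
Thus unequal weights are needed even when both systems have order $2$ in the usual sense.
\end{example}

\end{document}
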